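# MINIMAX ESTIMATION WITH THRESHOLDING: SHORT PROOFS AND THE APPLICATION TO WAVELETS

Claude

*Autonomous unpublished manuscript*

Zhou and Hwang (2005) found an estimator of a normal mean which sets small coordinates to zero and still has smaller risk than the raw data at every parameter value. Their proof first treats an untruncated estimator with singular derivatives, and then needs a second theorem to show that truncation does no harm. Can the thresholding estimator be handled directly? We show that it can. Its unbiased risk estimate never exceeds the dimension, and this takes a few lines to check.

We also give a short proof of their asymptotic theorem for wavelet regression. It rests on one Lipschitz inequality, which replaces the random threshold by a fixed one.

**1. Introduction.** The positive part James–Stein estimator is minimax, but it keeps all the coordinates or discards all of them. The main result of Zhou and Hwang (2005) is that minimaxity is compatible with discarding only the small coordinates. Their proof has three steps. Stein's identity is applied to an untruncated estimator, which requires an integrability argument at its singularities. A correlation inequality then shows that this estimator is minimax. Finally, a separate theorem, proved by conditioning on level sets of the shrinkage factor, shows that taking positive parts lowers the risk. Maruyama (2014) extended the result to other $\ell_p$ norms by the same route, quoting the last step. Li, Matsuda and Komaki (2024) carry out the untruncated computation for singular values.

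The proof below removes the first and third steps. The point is that the risk formula for the untruncated estimator survives truncation as an inequality, and so does the ordering needed for the correlation inequality. The tools are not new. The use of the correlation inequality is due to Zhou and Hwang. They also write down the unbiased risk estimate of the truncated rule, in their (A.4), but use it only for tuning and asymptotics. For the positive part James–Stein estimator, working directly with that estimate is classical; see Donoho and Johnstone (1995) and Cai (1999).

The longest proof in Zhou and Hwang (2005) is that of their rate of convergence over Besov classes. It uses three risk bounds, large deviation and negative moment estimates, and several cases for the parameters. We replace these by a pointwise comparison with a rule that uses the universal threshold of Donoho and Johnstone (1994). We have not seen either simplification elsewhere.

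Section 2 proves minimaxity in the canonical model. Section 3 describes the wavelet estimator, and Section 4 states its rate, which is proved in the Appendix. No result of Zhou and Hwang is assumed.

**2. Minimaxity in the canonical model.** Let $Z\sim N(\theta,I)$ in $R^d$. The risk of an estimator $\delta$ is $E_\theta\|\delta(Z)-\theta\|^2$. The minimax risk is $d$, the risk of $Z$. We say that $\delta$ *strictly dominates* $Z$ if its risk is less than $d$ for every $\theta$.

We ignore the null set on which some $Z_i$ vanishes. For constants $a$ and $\beta\le 2$, put

$$D=\sum_{i=1}^d|Z_i|^\beta,\qquad w_i=\frac{|Z_i|^\beta}{D},\qquad h_i=\frac{a|Z_i|^{\beta-2}}{D}.$$

Then $\sum w_i=1$ and $h_iZ_i^2=aw_i$. The thresholding estimator of Zhou and Hwang is

$$\hat\theta_i^+=(1-h_i)_+Z_i. \tag{1}$$

We write $a^*=2(\beta-1)d-2\beta$ and $\partial_i=\partial/\partial Z_i$.

LEMMA 1 [Stein (1981)]. *Let $g:R^d\to R^d$ satisfy $E_\theta\|g(Z)\|^2<\infty$. Suppose that each $g_i$ is locally absolutely continuous in the $i$th coordinate for almost all values of the others, and that $E_\theta|\partial_ig_i|<\infty$. Then the risk of $Z-g(Z)$ is $d+E_\theta\Delta$, where $\Delta=\sum_i(g_i^2-2\partial_ig_i)$.*

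The main theorem is Corollary 5 of Zhou and Hwang (2005).

THEOREM 2. *If $1<\beta\le2$ and $0<a\le a^*$, then $\hat\theta^+$ strictly dominates $Z$. In particular, it is minimax.*

PROOF. We have $\hat\theta^+=Z-g$ with $g_i=u_iZ_i$ and $u_i=\min(h_i,1)$. Almost everywhere,

$$g_i^2\le au_iw_i,\qquad \partial_ig_i\ge u_i(\beta-1-\beta w_i). \tag{2}$$

Indeed, where $h_i<1$ we have $g_i=a\,\mathrm{sign}(Z_i)|Z_i|^{\beta-1}/D$, and both are equalities. Where $h_i>1$ we have $g_i=Z_i$, and both are strict. As a function of $Z_i$, $g_i$ is continuous and has a derivative in $[-1,1]$ except at three points at most. Hence Lemma 1 applies.

A coordinate with larger $|Z_i|$ has larger $w_i$ and no larger $u_i$. This gives the correlation inequality

$$d\sum_iu_iw_i-\sum_iu_i=\sum_{i<j}(u_i-u_j)(w_i-w_j)\le0. \tag{3}$$

By (2) and (3),

$$\Delta\le\sum_iu_i\{(a+2\beta)w_i-2(\beta-1)\}\le\frac{a-a^*}{d}\sum_iu_i\le0. \tag{4}$$

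Since $\sum h_iZ_i^2=a$, some $h_i$ exceeds 1 whenever $\|Z\|^2<a$, and the first inequality in (4) is then strict. Thus $E_\theta\Delta<0$. □

The untruncated estimator $\hat\theta_i=(1-h_i)Z_i$ played no role in this proof. Its properties, given in Theorems 2 and 3 of Zhou and Hwang (2005), follow from the same lines.

THEOREM 3. *Let $d\ge3$, $1<\beta\le2$ and $a>0$. Then $\hat\theta$ is minimax exactly when*

$$a+2\beta\le2(\beta-1)\inf_\theta\frac{E_\theta\sum_i|Z_i|^{\beta-2}/D}{E_\theta\sum_i|Z_i|^{2\beta-2}/D^2}. \tag{5}$$

*This holds if $a\le a^*$. In that case $\hat\theta$ strictly dominates $Z$, except when $\beta=2$ and $a=a^*$.*

PROOF. Take $u_i=h_i$ above. Since $\beta>1$, $g_i$ is locally absolutely continuous in $Z_i$. Also $g_i^2\le ah_i$ and $|\partial_ig_i|\le h_i$. For distinct $i,j,k$ we have $D\ge\max_l|Z_l|^\beta\ge(|Z_i|^{\beta-1}|Z_jZ_k|)^{\beta/(\beta+1)}$, so that

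$$h_i\le a|Z_i|^{-2/(\beta+1)}|Z_jZ_k|^{-\beta/(\beta+1)}.$$

All exponents exceed $-1$. Hence $E_\theta h_i<\infty$ by independence, and Lemma 1 applies. The first inequality in (4) is now an equality, and taking its expectation gives (5). For $a\le a^*$ the other two inequalities still hold. The second is almost surely strict if $\beta<2$, and the third is strict if $a<a^*$. □

Note that $0<a\le a^*$ already forces $d\ge3$.

*A remark about the range of $a$.* The bound in Theorem 2 cannot be raised. Fix $1<\beta\le 2$ and $a>0$, and let $\theta=(t,\ldots,t)$ and $Z=\theta+\varepsilon$ with $t\to\infty$. On the event $\max|\varepsilon_i|\le t/2$ we have $h_i=O(t^{-2})$ uniformly. So for large $t$ the first inequality in (4) is an equality there, and $t^2\Delta$ is bounded. The complement has probability $o(t^{-2})$, and $|\Delta|\le a+2d$ almost everywhere. Since $t^2h_i\to a/d$ and $w_i\to1/d$, dominated convergence gives

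$$t^2\{E_\theta\|\hat\theta^+-\theta\|^2-d\}\to a(a-a^*)/d.$$

Thus $\hat\theta^+$ is not minimax for $a>a^*$. This includes the choice $\beta=4/3$, $a=5(d-2)/3$, which Zhou and Hwang suggested might dominate $Z$.

**3. Connection to wavelet regression.** Suppose that $n=2^J\ge2$ and

$$Y_k=f(k/n)+\varepsilon_k,\qquad k=0,\ldots,n-1,$$

where the $\varepsilon_k$ are i.i.d. $N(0,1)$. Let $\phi$ and $\psi$ be compactly supported, continuously differentiable orthonormal father and mother wavelets, normalized so that $\sum_k\phi(x-k)=1$. As in Cai (1999), we periodize them on $[0,1]$. The constant 1 and the $\psi_{jk}$, $j\ge0$, $0\le k<2^j$, form an orthonormal basis of $L^2[0,1]$. The constant and the $\psi_{jk}$ with $j<J$ span the same space as the orthonormal functions $\phi_{Jk}$.

The wavelet coefficients $Z_{jk}$, $j<J$, of $\sum_kY_k\phi_{Jk}$ are therefore independent $N(\sqrt n\,\theta'_{jk},1)$ variables, where the $\theta'_{jk}$ are the coefficients of

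$$f_n=n^{-1/2}\sum_kf(k/n)\phi_{Jk}.$$

Apply (1) to each resolution, with $d=2^j$ and

$$a=dLm,\qquad L=(2\ln d)^{1-\beta/2},\qquad m=E|\varepsilon_1|^\beta, \tag{6}$$

where $0^0=1$. The constant term is left unshrunk, as may be any fixed number of the coarsest resolutions. Dividing the results by $\sqrt n$ gives the coefficients of the estimator $\hat f$.

**4. Asymptotic optimality.** Let $\theta_j=(\theta_{jk})_k$ be the wavelet coefficients of $f$ at resolution $j$. The Besov class $B^\alpha_{p,q}(M)$ consists of those $f$ for which the sequence $2^{j(\alpha+1/2-1/p)}\|\theta_j\|_p$ has $\ell_q$ norm at most $M$. We use only the consequence

$$\|\theta_j\|_p\le M2^{-j(\alpha+1/2-1/p)}. \tag{7}$$

For $\alpha>1/p$ the wavelet series converges uniformly, and $f$ denotes its continuous sum. The next result is Theorem 7 of Zhou and Hwang (2005).

THEOREM 4. *Let $0\le\beta\le2$, $\alpha>0$, $M>0$, $q\ge1$ and $p>\max(\beta,1/\alpha,1)$. Then, with $C$ independent of $n$,*

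$$\sup_{f\in B^\alpha_{p,q}(M)}E\int_0^1|\hat f(t)-f(t)|^2\,dt\le C(\ln n)^{1-\beta/2}n^{-2\alpha/(2\alpha+1)}.$$

Zhou and Hwang also assume that $\psi$ has more than $\alpha$ derivatives and vanishing moments. That assumption matches the coefficient definition with the usual Besov smoothness, and it is not otherwise needed.

## APPENDIX

Theorem 4 follows from one bound in the canonical model. Below, $C$ denotes a constant which may change from line to line, and $\rho(x)=\min(x^2,|x|^\beta)$.

LEMMA A.1. *Let $0\le\beta\le2$ and let $a$ be given by (6). Then, with $C$ depending only on $\beta$,*

$$E_\theta\|\hat\theta^+-\theta\|^2\le C(1+L)\min\Big\{d,\ 1+\sum_{i=1}^d\rho(\theta_i)\Big\}. \tag{A.1}$$

PROOF. For $b\ge0$ let $T_b(z)=(1-b|z|^{\beta-2})_+z$, applied to vectors coordinatewise. Thus $Z=T_0(Z)$ and $\hat\theta^+=T_{a/D}(Z)$. The function $(1-x^2)_+$ has Lipschitz constant 2, so

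$$|T_b(z)-T_c(z)|^2\le4|z|^\beta(\sqrt b-\sqrt c)^2. \tag{A.2}$$

Take $z=Z_i$, $b=a/D$ and $c=0$ or $L$, and sum over $i$. This gives

$$\|\hat\theta^+-Z\|^2\le4a,\qquad \|\hat\theta^+-T_L(Z)\|^2\le4L(\sqrt D-\sqrt{dm})^2. \tag{A.3}$$

The first inequality bounds the risk by $2d+8a$, which is the first half of (A.1). For the other half we bound the mean of $(\sqrt D-\sqrt{dm})^2$ and the risk of the fixed rule $T_L$.

Let $\varepsilon\sim N(0,1)$ and $\mu(x)=E|x+\varepsilon|^\beta$. This function is smooth and even, with $\mu(0)=m$. By Jensen's inequality, $\mu(x)\le(1+x^2)^{\beta/2}\le2\rho(x)$ for $|x|\ge1$. Hence $\mu(x)-m\le C\rho(x)$ for all $x$. Since $|x+\varepsilon|$ is stochastically at least as large as $|\varepsilon|$, we also have $E_\theta\sqrt D\ge E_0\sqrt D$. Expanding the square, we obtain

$$\begin{aligned}E_\theta(\sqrt D-\sqrt{dm})^2&\le E_\theta D-E_0D+E_0(\sqrt D-\sqrt{dm})^2\\&\le C\sum_i\rho(\theta_i)+\frac{E_0(D-dm)^2}{dm}.\end{aligned} \tag{A.4}$$

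The last term is the constant $\mathrm{Var}(|\varepsilon|^\beta)/m$.

It remains to show that

$$E\{T_L(x+\varepsilon)-x\}^2\le C(1+L)\rho(x)+8/d. \tag{A.5}$$

If $|x|\ge1$, then (A.2) with $b=L$ and $c=0$ bounds the left side by $2+8L\mu(x)\le(2+16L)\rho(x)$. If $|x|<1$, we compare with soft thresholding at $\lambda=\sqrt{2\ln d}$ and argue as in Donoho and Johnstone (1994). Since $L=\lambda^{2-\beta}$,

$$|T_L(z)|\le(1-\lambda^2/z^2)_+|z|\le2(|z|-\lambda)_+.$$

Hence $|T_L(x+\varepsilon)-x|\le3|x|+2(|\varepsilon|-\lambda)_+$. Moreover,

$$E(|\varepsilon|-\lambda)_+^2=\sqrt{2/\pi}\int_0^\infty y^2e^{-(y+\lambda)^2/2}\,dy\le e^{-\lambda^2/2}=1/d.$$

This proves (A.5). Summing it over the coordinates and using (A.3) and (A.4) gives (A.1). □

The next lemma is the standard passage from samples to coefficients, and it does not involve the estimator. Zhou and Hwang refer to Cai (1999) for this step. We include a proof for completeness.

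LEMMA A.2. *If (7) holds with $\alpha>0$ and $p>\max(1/\alpha,1)$, then $\|f_n-f\|_2^2\le Cn^{-2\alpha/(2\alpha+1)}$.*

PROOF. Let $\omega(f)\in R^n$ list the oscillations of $f$ on the cells $[k/n,(k+1)/n]$. The functions $n^{-1/2}\phi_{Jk}$ are uniformly bounded, sum to 1, and are supported within $C/n$ of $k/n$ modulo 1. Hence $\|f_n-f\|_2\le Cn^{-1/2}\|\omega(f)\|_2$.

Put $v_j=\sum_k\theta_{jk}\psi_{jk}$ and $r_j=\min(1,2^j/n)$. The oscillation of $v_j$ on a cell is at most $C2^{j/2}r_j\max|\theta_{jk}|$, where the maximum is over the $\psi_{jk}$ whose supports meet that cell. Each support meets at most $C/r_j$ cells. So by (7),

$$\|\omega(v_j)\|_p\le C2^{-j(\alpha-1/p)}r_j^{1-1/p}.$$

Let $\kappa=\max\{1/p,\alpha/(2\alpha+1)\}$, which is less than $\min(\alpha,1)$. Using $r_j^{1-1/p}\le(2^j/n)^{\kappa-1/p}$ and summing over $j$ gives $\|\omega(f)\|_p\le Cn^{1/p-\kappa}$. Therefore $n^{-1/2}\|\omega(f)\|_2$ is at most $Cn^{-1/2}$ if $p\le2$, and at most $Cn^{-\kappa}$ if $p>2$. Either bound suffices. □

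PROOF OF THEOREM 4. Put $N=n^{1/(2\alpha+1)}$, $s=\min(p,2)$ and $\gamma=s(\alpha+1/2)$. The assumptions give $\beta\le s\le2$ and $\gamma>1$. By (7) and Hölder's inequality,

$$\sum_k|\sqrt n\,\theta_{jk}|^s\le M^s2^j(N/2^j)^\gamma.$$

Also $\rho(x+y)\le4\rho(x)+4\rho(y)\le4|x|^s+4y^2$. Apply Lemma A.1 at each resolution, and use this inequality with $x=\sqrt n\,\theta_{jk}$ and $y=\sqrt n(\theta'_{jk}-\theta_{jk})$. By Parseval's identity,

$$nE\|\hat f-f_n\|_2^2\le C(\ln n)^{1-\beta/2}\Big[J+\sum_{j\ge0}2^j\min\{1,(N/2^j)^\gamma\}+n\|f_n-f\|_2^2\Big].$$

Since $\gamma>1$, the terms of the sum decay geometrically on both sides of $2^j=N$, so the sum is at most $CN$. Also $J\le CN$, and $n\|f_n-f\|_2^2\le CN$ by Lemma A.2. Hence

$$E\|\hat f-f\|_2^2\le2E\|\hat f-f_n\|_2^2+2\|f_n-f\|_2^2\le C(\ln n)^{1-\beta/2}N/n,$$

which is the stated bound. □
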